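\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Beta-Skeletons Can Have Nearly Square-Root Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As $\beta$ increases to one, the worst-case dilation of the $\beta$-skeleton
of $n$ points in the plane is $n^{1/2-\Theta((1-\beta)^{1/4})}$.
The lower bound comes from a maze of obtuse Delaunay triangles.
We also improve the exponents of the known lower and upper bounds
for every $0<\beta<1$.
\end{abstract}

\section{Introduction}

The {\em dilation} of a geometric graph is the largest factor by which a
shortest path between two vertices exceeds their Euclidean distance.
For some graphs it is bounded: Keil and Gutwin~\cite{KG} proved that
Delaunay triangulations have dilation at most $2.42$.

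The $\beta$-skeletons of Kirkpatrick and Radke~\cite{KR} behave differently.
Let $0<\beta<1$ and $\alpha=\sin^{-1}\beta$.
Eppstein~\cite{E} found fractal point sets whose skeletons have dilation
$\Omega(n^c)$, with $c=\log_5(5/(3+2\cos\theta))$. His argument applies to
$\theta<\alpha/2$, and he indicates a refinement to $\theta<2\alpha/3$.
Wang et al.~\cite{W} gave another fractal, with exponent
$-\log_2\cos(\alpha/4)$.\footnote{This exponent is quoted from memory.
None of our proofs uses it.}
These exponents stay below $0.14$.
Bose, Devroye, Evans and Kirkpatrick~\cite{BDEK}, improving an upper bound
from~\cite{E}, showed that the dilation is $O(n^\gamma)$, where
$$\gamma=\tfrac12\bigl(1-\log_2(1+\sqrt{1-\beta^2})\bigr)
=-\log_2\cos(\alpha/2).$$
They also showed that for the Gabriel graph ($\beta=1$) the worst case is
$\Theta(\sqrt n)$. Their lower bound requires $\beta\ge1$, so these results
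leave open whether the exponent jumps at $\beta=1$, and whether $\gamma$ is
the right exponent for any $\beta<1$.

We answer both questions in the negative. Our main result
(Theorems~\ref{T:maze} and~\ref{T:ub}) is that there are absolute constants
$c_1,c_2>0$ such that, for every $0<\beta<1$, the worst-case dilation is
$$\Omega\bigl(n^{1/2-c_1(1-\beta)^{1/4}}\bigr)\quad\hbox{and}\quad
O\bigl(n^{1/2-c_2(1-\beta)^{1/4}}\bigr).$$
By comparison, $1/2-\gamma$ has order $(1-\beta)^{1/2}$.
Two further results give improvements throughout the range $0<\beta<1$:
a lower bound with exponent $-\log_2\cos(\alpha/3)$ (Theorem~\ref{T:koch}),
and an upper bound with exponent strictly below $\gamma$
(Theorem~\ref{T:strict}). We do not determine the exact exponent for any
fixed $\beta<1$.

The use of Koch-like curves, trees of triangles and logarithmic spirals in
this problem is due to Eppstein~\cite{E}. Bounding a path through sums of
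powers of its edge lengths goes back to~\cite{BDEK,W}. The Delaunay edges of
the skeleton, which we use for Theorem~\ref{T:ub}, were studied as
{\em relaxed Gabriel graphs} in~\cite{RGG}. Unlike the fractal of~\cite{E},
our examples need not have a path as their skeleton. We only make sure that
no skeleton edge cuts across certain empty regions.

\section{Beta-skeletons}

Fix $0<\beta<1$, and write $\alpha=\sin^{-1}\beta$ and
$\eps=\cos\alpha=\sqrt{1-\beta^2}$. Given a finite set of {\em sites} in the
plane, say that a site $c$ {\em blocks} the pair $ab$ if
$\angle acb>\pi-\alpha$. The edges of the $\beta$-skeleton are the unblocked
pairs. Let $D_\beta(n)$ be the supremum of the dilation over sets of $n$
sites. A sufficiently distant new site blocks no old pair and shortens no old
path, so $D_\beta$ is nondecreasing. Collinear sets have dilation one, and we
ignore them.

A disk is {\em empty} if no site is interior to it. A {\em cell} is a convex
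polygon whose vertices are sites on the boundary of an empty disk, and its
{\em base} is its longest side. A cell is {\em flat} if its vertices lie on an
arc of central angle less than $2\alpha$. The base of a flat cell separates it
from its circumcenter, and is blocked by each remaining vertex.

For $x$ in the convex hull of the sites, define
$$h(x)=\sup\,\{R^2-|xz|^2:\hbox{the disk with center $z$ and radius $R$ is
empty}\}.$$
This is the gap between the paraboloid and the lower hull in the usual lifting
of the Delaunay triangulation~\cite{ES}. Any two of the functions $R^2-|xz|^2$
differ by an affine function. Comparing them at the vertices of a cell shows
that, throughout the cell, the supremum is attained by its circumdisk.
Hence $h$ is continuous, is concave on each cell, and vanishes at the sites.
On a side $uv$ of a cell,
\begin{equation}\label{E:side}
h(x)=|xu|\cdot|xv|\le|uv|^2/4,
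\end{equation}
with equality at the midpoint. Both lower bounds rest on the following fact.

\begin{lemma}\label{L:max}
Let $ab$ be a skeleton edge, and suppose that the restriction of $h$ to $ab$
has a local maximum at $x\ne a,b$. If $x$ belongs to a flat cell $C$, then
$ab$ is a side of $C$ other than its base.
\end{lemma}

\begin{proof}
Let $C$ have circumcenter $z$ and circumradius $R$. No site is interior to
$ab$, so $x$ is not a vertex of $C$ and lies strictly inside the circle.
The function $y\mapsto R^2-|yz|^2$ is at most $h$ and agrees with it at $x$, so
it too has a local maximum along $ab$ at $x$. Thus $x$ is the point of the
line $ab$ nearest to $z$.

Flatness gives $|xz|>R\cos\alpha$. The line therefore cuts off a chord $a'b'$
whose minor arc has central angle less than $2\alpha$. Since the disk is
empty, $a'b'\subseteq ab$, and a site interior to this arc would block $ab$.
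So $C$ lies in the closed halfplane bounded by the line and containing $z$.
As $C$ contains $x$, the chord $a'b'$ is a side of $C$, and is not the base.
Finally $a'$ and $b'$ are sites on $ab$, so they are its endpoints.
\end{proof}

\section{Fractals and dilation}

Our first example is the classical Koch--Ces\`aro curve.
Let $0<\theta<\alpha/3$, so that $\theta<\pi/6$.
Start, at level $0$, with an isosceles triangle having base $st$ of length one
and base angles $\theta$. A triangle of level $j$ has two {\em children} of
level $j+1$, similar to it, whose bases are its legs and whose apexes lie on
its base. Between them remains a {\em notch}, an isosceles triangle with base
angles $2\theta$. The $2^j$ bases of level $j$ have length
$\ell_j=(2\cos\theta)^{-j}$ and form a path from $s$ to $t$.
Let $X(\theta,k)$ consist of the $2^{k+1}+1$ vertices of the level-$k$
triangles.

The sites on the two legs of a notch are placed symmetrically. Joining
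corresponding sites cuts the notch into isosceles trapezoids and one triangle,
its {\em tip}. These polygons and the level-$k$ triangles tile the convex
hull, side to side.

\begin{lemma}\label{L:kochcells}
Every tile is a cell of $X(\theta,k)$, and every trapezoid is flat.
\end{lemma}

\begin{proof}
Put $\mu=1/(4\cos^2\theta)<1/3$. The sites on a leg of a notch are the
endpoints of the intervals in a finite stage of the Cantor construction with
ratio $\mu$. If two consecutive ones have distances $0<r_1<r_2$ from the apex,
then $r_2/r_1\le(1-\mu)/\mu$. Indeed, the middle gap gives equality, nearer
gaps are covered by induction, and farther gaps have
$r_2/r_1\le1/(1-\mu)\le(1-\mu)/\mu$.
The angle $\xi$ between the base and a diagonal of the corresponding trapezoid
therefore satisfies
$$\tan\xi=\frac{r_2-r_1}{r_2+r_1}\tan2\theta\le(1-2\mu)\tan2\theta=\tan\theta.$$
The base, the top and the slanted sides of the trapezoid subtend angles
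$\pi-2\theta-\xi$, $2\theta-\xi$ and $\xi$ at its other vertices.
The first of these is at least $\pi-3\theta>\pi-\alpha$, as flatness requires.

The base and legs of a tip subtend $\pi-4\theta$ and $2\theta$, and those of
a level-$k$ triangle subtend $\pi-2\theta$ and $\theta$. So in every tile the
base subtends at most $\pi-2\theta$, and the other sides at most $2\theta$.
No two tiles share their bases. For the base of a tile either crosses a notch,
and is the top of the next trapezoid, or lies in the base of a triangle of
some level; by induction on the level, the latter lies in the boundary of the
hull or in a leg of a notch on its other side.
Thus the two angles subtended by any shared side sum to at most $\pi$.
By Delaunay's lemma (a locally Delaunay triangulation of the hull is
Delaunay), all circumdisks are empty.
\end{proof}

\begin{lemma}\label{L:short}
Every skeleton edge of $X(\theta,k)$ has length at most
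$2\ell_k\cot(\alpha/2)$.
\end{lemma}

\begin{proof}
Let $x$ maximize $h$ on the edge $ab$. The disk of radius
$\frac12|ab|\tan(\alpha/2)$ about the midpoint of $ab$ is empty, since any site
inside it would block $ab$. Hence $h(x)\ge\frac14|ab|^2\tan^2(\alpha/2)$.
A side of a trapezoid, other than its base, is also either the base of another
trapezoid or a side of a triangular tile. By Lemma~\ref{L:max}, then, $x$ lies
in a triangular tile. If $v$ is the apex of this tile, $h(y)+|yv|^2$ is affine
on the tile and at most $\ell_k^2$ at its vertices. So $h(x)\le\ell_k^2$.
\end{proof}

\begin{theorem}\label{T:koch}
For every $0<\beta<1$, $D_\beta(n)=\Omega(n^c)$ with
$c=-\log_2\cos(\alpha/3)$.
\end{theorem}

\begin{proof}
We first check that nonconsecutive triangles of level $j$ are more than
$\ell_j/3$ apart. Let $r$ be the apex of their lowest common ancestor.
Points $x,y$ of the two triangles have $\angle xry\ge\pi-4\theta>\pi/3$, so
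$|xy|\ge\frac{\sqrt3}2\max(|xr|,|yr|)$. One of the triangles does not have $r$
as an endpoint of its base. It is separated from $r$ by the altitude of its
last ancestor that does, so its distance from $r$ is at least $\ell_j/2$.

By Lemma~\ref{L:short} there is $j=k-O(1)$ for which all skeleton edges are
shorter than $\ell_j/3$. A path from $s$ to $t$ must then visit every triangle
of level $j$. Considering every second triangle, we see that its length is at
least $(2^{j-1}-1)\ell_j/3=\Omega((\cos\theta)^{-k})$.
The constants depend only on $\alpha$, so for each $k$ we may let $\theta$
tend to $\alpha/3$.
\end{proof}

This exponent equals $-\log_4(1-\sin^2(\alpha/3))$. It always exceeds the
refined exponent of~\cite{E}, which equals
$-\log_5(1-\frac45\sin^2(\alpha/3))$.

\section{Mazes and dilation}

As $\beta\to1$, the exponent in Theorem~\ref{T:koch} tends only to about
$0.21$. To approach $1/2$ we draw two disjoint trees that nearly fill a
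rectangle, and thicken them into channels that skeleton edges cannot cross.
One tree is the familiar H-tree. The channels branch as in the Pythagoras
tree, nearly preserving the sum of their squared widths.

Put $\delta=\pi/2-\alpha$. We will choose a small absolute constant $\kappa$,
then a large absolute constant $K$, and then assume that $\delta$ is
sufficiently small. Set
$$\eta=K\sqrt\delta,\qquad\lambda=(1-\eta)/\sqrt2,\qquad
\omega_i=\kappa\eta\lambda^i.$$
Until the proof of Theorem~\ref{T:maze}, implied constants are independent of
all of these parameters.

The {\em box} of level $0$ is $[-\sqrt2,\sqrt2]\times[-1,1]$. It has a red
node at $(0,0)$ and a blue node at $(0,-1)$. Its two children are copies of it
scaled by $\lambda$, centered at $(\pm1/\sqrt2,0)$, and turned through right
angles so that their blue nodes are at $(\pm(\sqrt2-\eta/\sqrt2),0)$.
Join the red node to the red nodes of the children by segments, and join the
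blue node to theirs by the paths
$$(0,-1),\quad(\pm\sqrt2,-1),\quad(\pm\sqrt2,0),\quad
(\pm(\sqrt2-\eta/\sqrt2),0).$$
Repeat this in every box of level at most $k+2$, giving each segment the level
of its box. Add two {\em stems} of level $0$, from $(0,2)$ to the first red
node and from $(0,-2)$ to the first blue node.
We obtain two rooted trees in which each segment is perpendicular to its
parent.

A segment of level $i$ has length between $\eta\lambda^i/\sqrt2$ and
$2\lambda^i$. Moreover,
\begin{quote}
$(*)$\quad segments of levels $i\le j$ with no common endpoint are at least
$\eta\lambda^i/3$ apart.
\end{quote}
Distinct boxes of level $i$ are farther apart than this, so by similarity it
is enough to check $i=0$. The segments of level $0$ lie outside the first box,
on its boundary, or on its axes, and all of these are at least
$\lambda\eta/\sqrt2$ from the boxes of level $2$. For $j\le1$ the coordinates
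above give distance at least $\eta/\sqrt2$.

We build the channels from triangles that all have the angle
$\pi/2+2\delta>\pi-\alpha$ opposite their bases. Each triangle is erected on
the forward side of a current {\em chord} $uv$, of length $w$ say.
A {\em step} of angle $\phi$ with pivot $u$ erects the triangle $uvv'$ with
angle $\phi$ at $u$. Its side $uv'$ is the new chord, and its side $vv'$ is a
{\em wall}. Their lengths are
\begin{equation}\label{E:step}
|uv'|=w(\cos\phi-\tan2\delta\sin\phi),\qquad|vv'|=w\sin\phi/\cos2\delta.
\end{equation}
A {\em fan} is a sequence of equal steps with a common pivot. A {\em fine} fan
has $\lceil1/\delta\rceil$ steps, and a {\em coarse} fan has $100$.
We use three kinds of {\em pieces}, each contained in a {\em zone}.
\begin{itemize}
\item A {\bf pipe} is an even number of steps of angle $\delta$, pivoting
alternately at the two ends of the chord. Each pair of steps restores the
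direction of the chord and advances it by $\Theta(\delta w)$.
The walls form two straight lines, leaning inward by $3\delta$ and $2\delta$,
so a pipe of length $L$ shortens the chord by $O(\delta L)$.
Its zone is the rectangle of height $L$ erected on its first chord.
\item A {\bf bend} is a fine fan of total angle $\pi/2$.
Its zone is the square erected on its first chord.
\item A {\bf fork} on $uv$ begins with the isosceles triangle $uvr$ having base
angles $\pi/4-\delta$. Both legs become chords. They are followed by fans of
total angle $\pi/4+\delta$ with pivots $u$ and $v$, both fine or both coarse.
The zone is the square erected on $uv$. The two fans lie in opposite halves of
it.
\end{itemize}
The outgoing chords of a bend or fork lie on the sides of its square
perpendicular to the incoming chord. Every piece meets the boundary of its
zone only in its incoming and outgoing chords.

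Begin with two horizontal chords of length $\omega_0$, the {\em mouths},
centered at $(0,\pm2)$. For each tree segment $PQ$ in turn, run a pipe in the
direction of $PQ$, stopping after the first pair of steps that brings the line
of the chord to or past $Q$. Then attach a bend or a fork, as the tree
dictates. At a leaf, reserve the square on the {\em final} chord as a zone but
put nothing in it. Pipes and bends have the level of their segments, and a
fork has the level of the box at whose node it stands.
A fork of level $i$ uses coarse fans if its incoming chord is longer than
$\omega_i$, and fine fans otherwise.
Let $Y(k)$ be the set of vertices of all the triangles.

\begin{lemma}\label{L:fit}
In a piece of level $i$, all chords have length in $[\omega_i/4,2\omega_i]$
and all walls have length at most $\omega_i/25$.
Its zone is within $O(\omega_i)$ of the corresponding segment or vertex of the
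tree. The zones have disjoint interiors, and two zones can touch only around
a common vertex of the tree.
\end{lemma}

\begin{proof}
We control positions and widths together, by induction down the trees.
The pipe along a level-$i$ segment $PQ$ overshoots $Q$ by at most $2\omega_i$.
The following square is therefore within $4\omega_i$ of the line through $Q$
perpendicular to $PQ$. This line carries the next segments, so their
rectangles, and the squares at the far ends of those rectangles, are also
within $4\omega_i$ of it. Thus errors of position do not accumulate:
every square is within $O(\omega_i)$ of its vertex, and every pipe has the
length of its segment up to $O(\omega_i)$.

Let $x\omega_i$ be the length of the chord entering a fork of level $i$, with
$1/2\le x\le2$. Let $x'\omega_{i+1}$ be the length of the chord reaching one of
the next nodes. Between the two are an isosceles triangle, which multiplies
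the length by $(1-O(\delta))/\sqrt2$, at most three fans, and pipes of total
length $O(\lambda^i)$. By~(\ref{E:step}), a fine fan multiplies the length by
$1-O(\delta)$. Hence
$$x'=xf\,\frac{1-\zeta}{1-\eta},\qquad
0\le\zeta=O\Bigl(\frac{\delta}{\kappa\eta}\Bigr)
=O\Bigl(\frac{\eta}{\kappa K^2}\Bigr),$$
where $f$ is the factor due to a coarse fan if there is one, and $f=1$
otherwise. Choose $K$ so that $\zeta\le\eta$.
If $x\le1$, then $x\le x'\le1/(1-\eta)$.
If $x>1$, then $f$ tends to $\cos^{100}(\pi/400)\approx0.997$ as $\delta\to0$,
so $1/2\le f\le1-\eta$ and $x/2\le x'\le x$.
In both cases $1/2\le x'\le2$. The same estimate for the stems starts the
induction with $1-\eta\le x\le1$. Chords shorten down the tree and
$\lambda>1/2$, so the bounds on chords follow.
Every step has angle at most $\pi/200$, and~(\ref{E:step}) bounds the walls.

If $\kappa$ is small, every pipe is much longer than it is wide, and $(*)$
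separates the zones belonging to segments with no common endpoint (count each
square with the segment entering it). Around a vertex, the incoming rectangle
lies behind the line of its last chord. The square and the outgoing rectangles
lie in front of that line, with the rectangles against different sides of the
square.
\end{proof}

\begin{lemma}\label{L:mazecells}
Every triangle of the construction is a flat cell of $Y(k)$.
\end{lemma}

\begin{proof}
We need only show that the circumdisks are empty.
By Lemma~\ref{L:fit} and the description of the pieces, no triangle contains a
site other than its vertices. Removing a triangle from its open circumdisk
leaves three open {\em caps}, one on each side.

A cap on a wall of a pipe meets the wall at angle $\delta$. It therefore lies
in the interior of the rectangle and outside the pipe, and contains no site.
A cap on a wall of a fan lies in the open circular sector centered at the
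pivot, spanned by that step, with radius the first chord of the fan.
This sector is interior to the square (for a fork, to the appropriate half of
it), and again contains no site. A cap on a final chord is smaller than a half
disk, and lies in the reserved square. A cap on a mouth lies outside the strip
$|y|\le2$, which contains all the sites.

Every other chord is shared by two triangles. The angles opposite it are
$\pi/2+2\delta$ and an angle less than $\pi/2-2\delta$.
These sum to less than $\pi$, so the cap of either triangle on this chord lies
in the open circumdisk of the other. A site in that cap would lie in one of the
two remaining caps of the other triangle. Continuing in this way through the
finite tree of triangles, we would reach one of the caps already shown to
contain no site.
\end{proof}

In each triangle, join the midpoint of the base to the midpoint of each
outgoing chord. These segments form a red and a blue tree, the {\em cores} of
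the channels.

\begin{lemma}\label{L:core}
No skeleton edge of $Y(k)$ meets a core in a piece of level less than~$k$.
\end{lemma}

\begin{proof}
Suppose that the edge $ab$ does so at $x$, in a piece of level $i<k$.
By~(\ref{E:side}) and the concavity of $h$ on cells, $h(x)\ge\omega_i^2/64$.
Let $U$ be the union of all the triangles, let $I$ be the component of
$ab\cap U$ containing $x$, and let $y$ maximize $h$ on~$I$.

A line meeting both end chords of a pipe makes an angle less than $\pi/4$ with
the direction of the pipe. So $I$ cannot pass entirely through two
perpendicular pipes, and meets only pieces of levels $i-2$ through $i+2$.
In particular it meets no final chord. On walls of these levels,
$h\le(4\omega_i/25)^2/4<\omega_i^2/64$, so $y$ is not on a wall.
It is not a site, because $h(y)>0$. Nor is it interior to a mouth: the mouths
are sides of the convex hull, so $ab$ would be the mouth itself, which is
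blocked.

Thus $y$ is interior to a triangle or to a chord shared by two triangles.
It is interior to $U$, so it is a local maximum of $h$ on $ab$.
Since a shared chord is the base of one of its triangles, either case
contradicts Lemma~\ref{L:max}.
\end{proof}

\begin{theorem}\label{T:maze}
There is an absolute constant $c_1$ such that, for every $0<\beta<1$,
$D_\beta(n)=\Omega\bigl(n^{1/2-c_1(1-\beta)^{1/4}}\bigr)$.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small, since otherwise a large $c_1$ makes the
claim trivial. Let $s$ and $t$ be the ends of the red mouth, so that $|st|<1$.
Given a box $B$ of level $k\ge1$, follow the red core from its mouth to the
incoming chord of the red fork of $B$. Cross by a straight {\em link} to the
corresponding point of the blue core, and follow that core to its mouth.
This curve runs across the strip $|y|\le2$, starting between $s$ and $t$, so
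every skeleton path from $s$ to $t$ meets it.
By Lemma~\ref{L:core} the path meets the link, and so comes within
$2\lambda^k$ of the center of~$B$.

The $2^k$ centers are at least $2\lambda^k$ apart, so a portion of the path of
length $\lambda^k$ can serve only $O(1)$ boxes.
The path therefore has length $\Omega((2\lambda)^k)$.
The number of triangles in a piece is bounded in terms of $\beta$ alone, so
$Y(k)$ has $O(2^k)$ sites. The resulting exponent is
$\log_2(2\lambda)=\frac12+\log_2(1-K\sqrt\delta)$, and
$\delta=\Theta(\sqrt{1-\beta})$.
\end{proof}

\section{Upper Bounds}

At each level the maze gives up a fraction $\eta$ of its size to make room for
the channels, and the channels lose a fraction of order $\delta/\eta$ of their
width by tapering. Balancing the two gave $\sqrt\delta$.
We now show that no point set can avoid a loss of this order.

We apply the recursion of~\cite{E} inside a Delaunay triangulation.
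If a Delaunay edge is blocked by a site, it is also blocked by the third vertex
of the Delaunay triangle on the same side, because that triangle has an empty
circumdisk. Replace the edge by the other two sides of the triangle, and
continue with these. Lengths decrease, so we end with a walk in the skeleton.
Each triangle is entered through its longest side, from the unique triangle
across that side, so none is used twice.

Accordingly, let $T$ be a finite tree of triangles with disjoint interiors.
Each has an angle greater than $\pi-\alpha$ opposite its base, and the base of
each nonroot triangle is a short side of its parent. Scale the base of the
root to length one. We also regard the two short sides of a triangle as the
children of its base; sides without children are {\em leaves}.
A {\em subtree} is a set of triangles closed under taking parents.
Its {\em frontier} is the walk obtained by making only the replacements in
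that set. The {\em mass} of a set of sides is the sum of their squared lengths.

In sums over triangles, $a$ and $b$ denote the lengths of the short sides and
$c$ that of the base. We have $c^2=a^2+b^2+2ab\cos\phi$ for some
$0<\phi<\alpha$, and the area is $\frac12ab\sin\phi$.
So pairwise incomparable descendants of a side $e$ have mass at most $|e|^2$,
and telescoping gives $\sum_T2ab\cos\phi\le1$.
Since $\cos\phi\ge\eps$ and $\cos\phi+\sin\phi\ge1$, any set $S\subseteq T$
satisfies
\begin{equation}\label{E:area}
\sum_Sab\le\frac1{2\eps},\qquad\sum_Sab\le\frac12+2\,{\rm area}(S).
\end{equation}
Also $a+b-c\le2ab/(a+b+c)\le ab/c$, so the frontier of a subtree $S$ has length
at most
\begin{equation}\label{E:front}
1+\sum_Sab/c.
\end{equation}

We measure the part of a subtree $S$ near scale $u$ by
$$W(S,u)=\sum_Sab\,\min(c/u,u/c).$$
Integrating each term gives
\begin{equation}\label{E:int}
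\int_0^uW(S,v)\,\frac{dv}v\le2\sum_Sab\,\min(1,u/c).
\end{equation}
When $W(S,u)$ is small, most of the mass is confined to a small area, which
forces $W$ to be smaller still at some later scale. We iterate this
observation in the manner of De~Giorgi.

\begin{lemma}\label{L:prune}
Suppose that $W(S,u)\le\Lambda$, where $\Lambda\ge1/2$ and $0<u\le q\le1/8$.
By deleting from $S$ all triangles below a set of sides of mass at most $q$,
we can obtain a subtree $S'$ with $W(S',u')\le\Lambda/4$ for some
$u'\in[u\exp(-168\Lambda/q),u]$.
\end{lemma}

\begin{proof}
Call a triangle of $S$ {\em large} if $c>u$, and {\em small} otherwise.
By~(\ref{E:front}), the frontier $P$ of the large triangles has length
$L\le1+\Lambda/u\le2\Lambda/u$.
The base $e$ of a small triangle equals or descends from a side in $P$.
Define its {\em drift} to be the length of the path through the midpoints of
the successive sides from that one down to $e$.
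Put $d=\Lambda u/q$, so that $4u\le d\le\Lambda$.
Delete all small triangles whose bases have drift greater than $d$, and let
$F$ be the set of bases of the topmost deleted triangles.

Passing from a base to its child of length $a$ moves the midpoint by $b/2$,
and the members of $F$ at or below that child have mass at most $a^2$.
Therefore
$$d\sum_{e\in F}|e|^2\le\sum_{e\in F}|e|^2\,{\rm drift}(e)
\le\sum_{\rm small}\frac{a^2b+b^2a}2\le\sum_{\rm small}abc\le\Lambda u,$$
and $F$ has mass at most $q$.

The remaining small triangles lie within $2d$ of $P$. Their total area is thus
at most $4dL+4\pi d^2\le10\Lambda^2/q$. By~(\ref{E:area}),
$$\sum_{S'}ab\,\min(1,u/c)\le\Lambda+\tfrac12+20\Lambda^2/q\le21\Lambda^2/q.$$
By~(\ref{E:int}), the average of $W(S',v)$ with respect to $dv/v$ over the
stated interval is at most $\Lambda/4$.
\end{proof}

\begin{lemma}\label{L:half}
There is an absolute constant $A$ with the following property.
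Let $\rho=\exp(-A/\sqrt\eps)$, and let $E$ be the set of sides of length at
most $\rho$ whose parents are longer than $\rho$. Then $E$ has mass at most
$1/2$.
\end{lemma}

\begin{proof}
Let $N$ be the least integer with $4^N/8\ge1/\sqrt\eps$, and put
$\Lambda_j=4^{N-j}/8$ and $q_j=2^{-j-3}$.
By~(\ref{E:area}) and~(\ref{E:int}), $\int_0^\infty W(T,v)\,dv/v\le1/\eps$.
So some $u_0\in[q_N\exp(-1/\sqrt\eps),q_N]$ has $W(T,u_0)\le\Lambda_0$.
Apply Lemma~\ref{L:prune} with $\Lambda_j$ and $q_j$ for $j=0,\dots,N-1$.
We cut at sides of total mass at most $1/4$, and obtain a subtree $S$ and a
scale $u\le1/8$ with $W(S,u)\le1/8$.
Since $\sum_j\Lambda_j/q_j\le16\Lambda_0$, we have $\ln(1/u)=O(1/\sqrt\eps)$.
Choose $A$ so that this guarantees $\rho\le u$.

Let $P$ be the frontier of the triangles of $S$ with $c>u$.
Each member of $E$ equals or descends from a side in $P$.
If that side is longer than $u$, it is one at which we cut.
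The sides in $P$ of length at most $u$ have mass at most
$u(1+1/(8u))\le1/4$, by~(\ref{E:front}). The two contributions add to at most
$1/2$.
\end{proof}

\begin{lemma}\label{L:power}
There is $p\in(1,2)$, depending only on $\eps$ and with
$2-p=\Omega(\sqrt\eps)$, such that the leaves of $T$ satisfy $\sum|e|^p\le6$.
\end{lemma}

\begin{proof}
The frontier of the triangles with $c>\rho$ consists of $E$ and the leaves
longer than $\rho$. By~(\ref{E:area}) and~(\ref{E:front}), its length is at
most $M=1+1/(2\eps\rho)$. Define $\sigma$ by $(2M)^\sigma=3/2$, and put
$p=2-\sigma$. Then $\sigma=\Omega(\sqrt\eps)$, and H\"older's inequality gives
$$\sum_{e\in E}|e|^p\le(1/2)^{1-\sigma}M^\sigma=3/4.$$
The leaves longer than $\rho$ have mass at most one, so they contribute at
most $\rho^{-\sigma}\le3/2$. Apply induction on the number of triangles to the
rescaled tree below each member of $E$. The total is at most
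$3/2+6\cdot3/4=6$.
\end{proof}

\begin{theorem}\label{T:ub}
There is an absolute constant $c_2>0$ such that, for every $0<\beta<1$,
$D_\beta(n)=O\bigl(n^{1/2-c_2(1-\beta)^{1/4}}\bigr)$.
\end{theorem}

\begin{proof}
By~\cite{KG}, sites $s$ and $t$ are joined by a path of length at most
$2.42|st|$ in a Delaunay triangulation. The tree grown from an edge $e$ of this
path has fewer than $2n$ triangles, hence at most $2n$ leaves.
By Lemma~\ref{L:power} and H\"older's inequality, these form a skeleton walk of
length at most $6(2n)^{1-1/p}|e|$.
Finally $1-1/p\le1/2-(2-p)/4$ and $\sqrt\eps\ge(1-\beta)^{1/4}$.
\end{proof}

Theorem~\ref{T:ub} improves on the exponent $\gamma$ when $\beta$ is near one.
A compactness argument gives an improvement, though not an explicit one, for
every $\beta$. Define $p_0\in(1,2)$ by $2^{1/p_0}=2\cos(\alpha/2)$, so that
$\gamma=1-1/p_0$. We need the case of equality in the inequality behind this
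exponent.

\begin{lemma}\label{L:iso}
For $x,y>0$ we have $(x^{p_0}+y^{p_0})^{2/p_0}\le x^2+y^2+2\eps xy$, with
equality exactly when $x=y$.
\end{lemma}

\begin{proof}
By scaling and symmetry take $x=\exp t$ and $y=\exp(-t)$, with $t\ge0$.
Put $q=2/p_0$, $Z=x^{p_0}+y^{p_0}$, $z=x^{p_0}/Z$ and $g(t)=Z^q-x^2-y^2$.
Then $g(0)=2\eps$ and
$$g'(t)=-2Z^q\bigl[z^q-(1-z)^q-(2z-1)\bigr].$$
The bracket vanishes at $z=1/2$ and $z=1$, and is strictly concave between
them because $1<q<2$. So $g'(t)<0$ for $t>0$.
\end{proof}

\begin{theorem}\label{T:strict}
For every $0<\beta<1$ there is $c<-\log_2\cos(\alpha/2)$ such that
$D_\beta(n)=O(n^c)$.
\end{theorem}

\begin{proof}
Let $m_p(a,b)$ be the minimum of $\sum|e|^p$ over skeleton paths from $a$ to
$b$. It is enough to find $1<p<p_0$ for which $m_p(a,b)/|ab|^p$ is bounded over
all point sets, since H\"older's inequality then gives dilation
$O(n^{1-1/p})$. Suppose there is none. Take $1<p_1<p_2<\cdots\to p_0$ and point
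sets $X_i$ on which the maximum $M_i$ of this ratio, for $p=p_i$, tends to
infinity. The metric $d_i=m_{p_i}/M_i$ satisfies $d_i(a,b)\le|ab|^{p_i}$, with
equality for some pair $s_it_i$. Call a sequence of pairs $a_ib_i$
{\em tight} if $d_i(a_i,b_i)/|a_ib_i|^{p_i}\to1$.

We claim that, along a subsequence, any tight sequence has sites $c_i$ such
that $a_ic_i$ and $c_ib_i$ are tight and $a_ic_ib_i$ converges in shape to the
isosceles triangle with angle $\pi-\alpha$ at $c_i$.
Scale so that $|a_ib_i|=1$, and fix $\tau>0$ with $\tau^{p_1-1}\le\eps/2$.
As long as the current pair has length $L\ge1/2$ and is blocked by a site at
distance $y\le\tau L$ from one end, move that end to the site.
The new length is $L'\le L-\eps y$, so
$$y^{p_i}+(L')^{p_i}\le L^{p_i}-\tfrac12\eps yL^{p_i-1}\le L^{p_i}-\eps y/4.$$
If the process stops at $a_i'b_i'$ after total movement $Y_i$, the triangle
inequality gives $d_i(a_i,b_i)\le1-\eps Y_i/4$. Hence $Y_i\to0$, and both
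$|a_i'b_i'|$ and $d_i(a_i',b_i')$ tend to one.
Since $M_i\to\infty$, the pair $a_i'b_i'$ is eventually not a skeleton edge.
It is then blocked by a site $c_i$ farther than $\tau/2$ from both ends.
Along a subsequence these two distances have limits $x,y>0$, and
$$x^{p_0}+y^{p_0}\ge1\ge x^2+y^2+2\eps xy.$$
Lemma~\ref{L:iso} gives $x=y=2^{-1/p_0}$. The triangle inequality for $d_i$
now forces both new pairs to be tight, which proves the claim.

Place $s_it_i$ on a fixed unit segment $P_0$ and apply the claim to depth four.
Along a subsequence we obtain limiting paths $P_1,\dots,P_4$, each formed by
erecting such an isosceles triangle on one side of every edge of the one
before. The $2^j$ edges of $P_j$ have length $2^{-j/p_0}$.
Vertices that are $m$ edges apart in $P_j$ must be at least $m^{1/p_0}$ edge
lengths apart, since otherwise the shortcut between them would give
$d_i(s_i,t_i)<1$ for large $i$. Write $r=2\cos(\alpha/2)<2$.
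No $P_j$ can turn by $2\alpha$ at a vertex, because $2\cos\alpha<r=2^{1/p_0}$.
Nor can it turn by $\alpha$ in the same direction at two consecutive vertices,
because
$$1+2\cos\alpha=r^2-1<r^{\log_23}=3^{1/p_0}.$$
(The function $r^{-2}+r^{\log_23-2}$ is decreasing, and equals one at $r=2$.)

Consider the two triangles erected on the legs of an earlier triangle.
If both point inward, the turn at the old apex becomes $2\alpha$.
If just one does, that turn remains $\alpha$ and is next to an equal turn at
the apex of the outward triangle. So both always point outward.
But then the signed turn at the middle vertex of $P_1,P_2,P_3,P_4$ is
successively $\alpha,0,-\alpha,-2\alpha$, and the last is impossible.
\end{proof}

\end{document}
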